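# Layer Asymptotics and Floating Bodies for Convex Hull Peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a convex body in $\mathbb R^d$ and peel a Poisson point process of intensity $\lambda$ on $K$ into convex layers. We show that the mean size of the $k$-th layer has the order of $\lambda/k$ times the volume of the wet part of $K$ at level $k^{(d+1)/2}/\lambda$. This holds uniformly over all convex bodies, from the first layer up to any fixed fraction of the total number of layers, and extends the Bárány–Larman theorem to the peeling. When $K$ is a polytope and $1\ll k\ll\lambda^{2/(d+1)}$, the mean size of the first $k$ layers is asymptotic to a universal multiple of $\mathrm{flag}(K)\,k^{(d+1)/2}\log^{d-1}(\lambda/k^{(d+1)/2})$. The proofs use chains of cone-like grains in logarithmic coordinates, stabilization on the scale of Macbeath regions, and the affine normal flow.

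## 1. Main results

Let $d\ge2$, put $p:=(d+1)/2$, and let $\mathcal P_\lambda$ be a Poisson point process of intensity $\lambda$ on $\mathbb R^d$. For a closed convex set $K$ define
$$[K]_0:=K,\qquad [K]_{k+1}:=\overline{\mathrm{conv}}\,(\mathcal P_\lambda\cap\mathrm{int}\,[K]_k).$$
The $k$-th *convex layer* consists of the points of $\mathcal P_\lambda$ in $\mathrm{int}[K]_{k-1}\setminus\mathrm{int}[K]_k$. We write $N_k$ for its cardinality and put $D_K(k):=\mathbb E(N_1+\dots+N_k)$.

The first layer is the vertex set of the usual random polytope. Bárány and Larman [BL] found the order of its mean size in every convex body. Deeper layers have been understood in two regimes. For fixed $k$, Calka and Quilan obtain limit theorems in the ball [CQ1] and in simple polytopes [CQ2]. At the other end, Dalal [Da] shows that the number of layers has order $\lambda^{1/p}$, and Calder and Smart [CS] show that layers with index of this order follow the affine normal flow. Their error term is $o(\lambda^{1/p})$ layers, so it does not locate the layers with $k=o(\lambda^{1/p})$.

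Between these regimes, even the order of growth has been open for the triangle. For $n$ uniform points in a triangle, Guo, Li and Pei [GLP] bound the mean size of the first $k$ layers below by $ck\log n$ and above by $Ck^3\log(n/k^2)$. For the cube, He, Nguyen and Munro [HNM] bound the mean size of the $k$-th layer by $Ck^d\log^{d-1}(n/k^d)$. We determine the order for every convex body, and the leading constant for every polytope.

We need some notation. For $x\in K$ let $v(x)=v_K(x)$ be the least volume of $K\cap H$ over half-spaces $H\ni x$. The volume of the *wet part*, which is the complement of the floating body, is
$$W(s)=W_K(s):=\mathrm{Vol}\{x\in K:v(x)\le s\}.$$
Let $K_t$ be the affine normal flow started from $K$, in which the boundary moves inward with speed $\kappa^{1/(d+1)}$, $\kappa$ being the Gauss curvature. It shrinks to a point at a time $T=T(K)$, and $K_t:=\emptyset$ for $t>T$. Put $\Phi(t)=\Phi_K(t):=\mathrm{Vol}(K\setminus K_t)$. With $\alpha=\alpha(d)$ the constant of [CS], recalled at (2.2), set
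$$t_k:=\frac{k}{\alpha\lambda^{1/p}},\qquad k_*:=\alpha\lambda^{1/p}T.$$
By [CS], $k_*$ is asymptotically the total number of layers. Unless stated otherwise, positive constants $c,C,\delta$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $d$ and may change from line to line.

**Theorem 1.1.** *Fix $\beta\in(0,1)$. There is $C=C(d,\beta)$ such that, for every convex body $K$ with $\lambda\mathrm{Vol}(K)\ge C$ and every $1\le k\le\beta k_*$,*
$$C^{-1}\,\frac\lambda k\,W\Big(\frac{k^p}{\lambda}\Big)\le \mathbb EN_k\le C\,\frac\lambda k\,W\Big(\frac{k^p}{\lambda}\Big).$$

**Theorem 1.2.** *For every convex body $K$, every $\lambda>0$ and every $k\ge1$,*
$$D_K(k)\asymp\lambda W(k^p/\lambda)\asymp\lambda\Phi(t_k)\quad\text{and}\quad D_K(k)=(1+O(k^{-\delta}))\,\lambda\Phi(t_k).$$

A flag of a polytope is a chain of faces of dimensions $0,\dots,d-1$. Let $\mathrm{flag}(K)$ be the number of flags and put
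$$A_d:=\frac{\sqrt d}{d!\,(d-1)!\,(p\alpha)^p}.$$

**Theorem 1.3.** *Let $K$ be a polytope. If $\lambda\to\infty$, $k\to\infty$ and $k=o(\lambda^{1/p})$, then*
$$D_K(k)\sim A_d\,\mathrm{flag}(K)\,k^p\log^{d-1}(\lambda/k^p).\tag{1.1}$$
*If also $j\to\infty$, however slowly, and $j=o(k)$, then*
$$\frac1j\sum_{i=1}^j\mathbb EN_{k+i}\sim pA_d\,\mathrm{flag}(K)\,k^{p-1}\log^{d-1}(\lambda/k^p).\tag{1.2}$$

*Remarks.* (i) *On the scaling transform.* Our starting point is the idea of Calka and Yukich [CY] to take the logarithm of the floating body parameter as a height coordinate. Near a simple vertex their transform, a version of which appears in [Ba], turns half-spaces into translates of one cone-like grain. They point out that they have no global transform. We do without one because peeling is monotone in $K$. Every convex body fits in an orthant in which a given point has nearly the same height, so counting chains of grains bounds the depth in all bodies at once. The translation invariance of this model also determines the profile behind $A_d$.

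(ii) *Theorem 1.1: extremal bodies.* Let $\mathrm{Vol}(K)=1$. The estimates of [BL] for $W$ give, in the range of Theorem 1.1,
$$c\,k^{(d-1)/2}\log^{d-1}(2+\lambda/k^p)\le\mathbb EN_k\le C\lambda^{(d-1)/(d+1)}.$$
Polytopes attain the lower order. Smooth bodies of positive curvature attain the upper one.

(iii) *Samples of fixed size.* For $n$ uniform points in a body of unit volume, $D_K(k)$ is replaced by $n$ times the mean volume outside the $k$-th hull of $n-1$ points. This volume decreases when points are added. Comparison with the intensities $n\pm n^{2/3}$ thus gives (1.1) with $\lambda=n$. The order in the problem of [GLP] is therefore $k^{3/2}\log(n/k^{3/2})$.

(iv) *Single layers.* Cumulative estimates alone do not exclude an exceptionally small layer. We exclude it by restarting the peeling from its own hulls on all dyadic scales. These hulls are random polytopes over whose shape we have no control. This is why Theorem 1.2 must be uniform in $K$, with an error summable over dyadic $k$.

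(v) *Limitations.* We do not prove (1.2) with $j=1$, and we do not evaluate $\alpha$ or optimize $\delta$.

Section 2 states two general results and derives Theorems 1.1 and 1.3 from them and from Theorem 1.2. Section 3 gives tail bounds and stabilization for the depth. Section 4 compares the peeling of a bounded body with the flow. Section 5 proves Theorem 1.2 and the general results, and Section 6 is an Appendix with three deferred proofs.

## 2. General results

**2.1. Peeling depth.** The *depth* of $x$ is $h_K(x):=\mathrm{card}\{k\ge1:x\in\mathrm{int}[K]_k\}$. We use the following standard facts.

- The hulls $[K]_k$ increase with $K$, and $[[K]_m]_k=[K]_{m+k}$.
- Peeling commutes with affine maps, which only change the intensity.
- *Markov property:* if $K$ is bounded, then given $[K]_m$, the points in its interior form a Poisson process of intensity $\lambda$. This follows from the Mecke formula and induction.

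Inserting a point does not change its own depth, so the Mecke formula also gives
$$\mathbb EN_k=\lambda\int_KP[h_K(x)=k-1]\,dx.\tag{2.1}$$

Write $y=(y',y_d)$ and $\Pi_0:=\{y_d\ge|y'|^2/2\}$. The cell problem of [CS, Sections 1.7 and 2] gives $\alpha>0$ such that, for $\lambda=1$ and $r\ge1$,
$$P\big[|h_{\Pi_0}(re_d)-\alpha r|>r^{1-c}\big]\le C\exp(-r^c).\tag{2.2}$$
The deviation obtained there is $\sqrt r$ up to logarithms; the weaker form (2.2) is all we need.

**2.2. Caps and Macbeath regions.** Let $B$ be the unit ball and $M(x):=(K-x)\cap(x-K)$. By [BL], for every convex body $K$,
$$\mathrm{Vol}\,M(x)\asymp v(x),\qquad W(\mu s)\le C\mu^dW(s)\quad(\mu\ge1),\tag{2.3}$$
$$\mathbb EN_1\le C(\lambda\mathrm{Vol}(K))^{1-1/p}.\tag{2.4}$$
The second bound in (2.3) is stated there for $s\le c\mathrm{Vol}(K)$. For larger $s$ it follows from $W(s)\ge\min(s,\mathrm{Vol}(K))$. The bound (2.4) passes from fixed sample size to Poisson input by Jensen's inequality.

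Let $x\in\mathrm{int}\,K$. Move $x$ to $0$, use John's theorem to arrange $B\subset M(x)\subset\sqrt dB$, and rotate so that a minimal cap at $x$ is $K\cap\{y_d\le0\}$. This cap contains half of $B$ and has volume at most $C$, so it is bounded in terms of $d$. We reach the *normal position*
$$B\subset K,\qquad K\cap\{y_d\le0\}\subset CB,\qquad\text{new intensity }\mu\asymp\lambda v(x).\tag{2.5}$$

**2.3. The affine normal flow.** We use these results of Andrews [An]. The flow from any convex body exists and is unique. For $0<t<T$, $K_t$ is smooth with positive curvature. The flow preserves inclusions. The derivative $\Phi'(t)$ is the affine surface area of $K_t$, and $\Phi'(t)/\mathrm{Vol}(K_t)^{1-1/p}$ is nondecreasing and bounded by its value for a ball. In particular,
$$t\mapsto\mathrm{Vol}(K_t)^{1/p}\ \text{ is concave on }[0,T].\tag{2.6}$$

Let $u(x)=u_K(x):=\sup\{t:x\in K_t\}$ be the arrival time. An affine map with Jacobian $\Lambda$ multiplies $u$ by $\Lambda^{1/p}$. A ball of radius $b$ has $T=(p/d)b^{d/p}$. By John's theorem and (2.3),
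$$T\asymp\mathrm{Vol}(K)^{1/p},\qquad u(x)\ge c\,v(x)^{1/p}.\tag{2.7}$$
The next two lemmas are proved in the Appendix.

**Lemma 2.1.** *Let $V:=\mathrm{Vol}(K)$.*

*(a) $\mathrm{Vol}(K_t)\ge(1-t/T)^pV$ for $t\le T$, and $\Phi(t)\le pVt/T$ for all $t$.*

*(b) $\Phi(t)-\Phi(s)\ge\big(1-\Phi(t)/V\big)\frac{t-s}{t}\Phi(t)$ for $0\le s<t$.*

*(c) $t\Phi'(t)\le C\Phi(2t)$ for $0<t<T$.*

**Lemma 2.2.** *If $K$ is a polytope, then as $t\downarrow0$,*
$$\Phi(t)\sim\frac{\sqrt d\ \mathrm{flag}(K)}{d!\,(d-1)!}\Big(\frac tp\Big)^p\log^{d-1}(t^{-p}),\qquad\Phi'(t)\sim\frac{p\,\Phi(t)}t.$$

**2.4. Limit theory for depths and blocks of layers.** The first general result measures the error in the depth on the local scale given by the floating body.

**Theorem 2.1.** *For every convex body $K$ and $x\in\mathrm{int}\,K$ we have $u(x)\asymp v(x)^{1/p}$. If $n:=\lambda v(x)\ge1$, then*
$$P\big[|h_K(x)-\alpha\lambda^{1/p}u(x)|>Cn^{1/p-\delta}\big]\le C\exp(-n^\delta).$$

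The second compares the block averages $\bar N(m,j):=j^{-1}\sum_{i=1}^j\mathbb EN_{m+i}$ on different scales.

**Theorem 2.2.** *Fix $\beta\in(0,1)$ and let $c,C$ depend on $d$ and $\beta$. Suppose $\lambda\mathrm{Vol}(K)\ge C$ and $0\le m\le\beta k_*$.*

*(a) Let $J/j$ be a nonnegative integer power of $2$, and suppose $\omega:=C(j^{-\delta}+J/k_*)\le1/2$. Then*
$$\bar N(m,j)\le(1+2\omega)\bar N(m,J),$$
*and, if $J\le m$,*
$$\bar N(m-j,j)\ge(1-\omega)\bar N(m-J,J).$$

*(b) $\mathbb EN_{m+2}\ge c\,\mathbb EN_{m+1}$.*

**2.5. Deducing Theorems 1.1 and 1.3.** For Theorem 1.1, scale so that $\lambda=1$ and let constants depend on $\beta$. If $k$ is bounded, the assertion follows from Theorem 1.2, (2.3), and $c^{k-1}D_K(1)\le\mathbb EN_k\le D_K(k)$.

Fix $j_0$ large and $c_0\le1/2$ small, so that $\omega\le1/2$ whenever $j=j_0$ and $J\le c_0k_*$. For large $k$ choose $J=2^ij_0\in(c_0k/2,c_0k]$. Then
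$$\mathbb EN_k\le j_0\bar N(k-1,j_0)\le2j_0\bar N(k-1,J)\le CD_K(2k)/k\le CW(k^p)/k.$$
In the other direction, Theorem 2.2(b) and then (a) give
$$\mathbb EN_k\ge c\bar N(k-j_0,j_0)\ge c\,\big(D_K(k)-D_K(k-J)\big)/k.$$
By Lemma 2.1(a,b), $\Phi(t_k)-\Phi(t_{k-J})\ge c\Phi(t_k)$. By Theorem 1.2, replacing $\Phi$ by $D_K$ costs $O(k^{-\delta})\Phi(t_k)$. Hence $\mathbb EN_k\ge cW(k^p)/k$ for large $k$, which proves Theorem 1.1.

Formula (1.1) follows from Theorem 1.2 and Lemma 2.2. For (1.2), let $J$ be the least number $2^ij$, $i\ge0$, with $J\ge k^{1-\delta/2}$. Then $J=o(k)$, and Theorem 2.2(a) gives
$$(1-o(1))\bar N(k+j-J,J)\le\bar N(k,j)\le(1+o(1))\bar N(k,J).$$
For $m\in\{k,k+j-J\}$, Theorem 1.2 and Lemma 2.2 yield
$$J\bar N(m,J)=\lambda\big(\Phi(t_{m+J})-\Phi(t_m)\big)+O(k^{-\delta})\lambda\Phi(t_k)\sim\frac{pJ}k\,\lambda\Phi(t_k).$$
This proves (1.2). ∎

## 3. Re-scaled depth and stabilization

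**3.1. Chains of cone-like grains.** Let $O:=(0,\infty)^d$ and let $\pi$ be the orthogonal projection onto $\{\sum\xi_i=0\}$. The scaling transform of [CY] is
$$\mathcal T(z):=(\xi,\zeta):=\Big(\pi(\log z),\ \frac1d\log(\lambda z_1\cdots z_d)\Big),\qquad z\in O.$$
By [CY, Section 4.3], it maps $\mathcal P_\lambda\cap O$ to a Poisson process of intensity $d\nu=\sqrt d\,e^{d\zeta}d\xi\,d\zeta$. It maps the simplex $\Delta(y):=\{z\in O:\sum z_i/y_i<d\}$ to $\mathcal T(y)+\Pi^\downarrow$, where
$$\Pi^\downarrow:=\Big\{(\xi,\zeta):\zeta<-\log\Big(\frac1d\sum_ie^{\xi_i}\Big)\Big\}.$$
Dirichlet's integral in the variables $z$, followed by Stirling's formula, gives for integers $n\ge1$
$$\int_{(\xi_0,\zeta_0)+\Pi^\downarrow}e^{d(n-1)\zeta}\,d\nu=m_ne^{dn\zeta_0},\qquad m_n=\frac{d^{dn}((n-1)!)^d}{(dn)!}\le Cn^{-p}.\tag{3.1}$$

The next two lemmas are affine invariant, uniform versions of tail bounds in [Da, CS].

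**Lemma 3.1.** *Let $K$ be closed and convex. If $x\in\mathrm{int}\,K$ lies on the base of a cap $\Gamma$ of finite volume $V$, then*
$$P[h_K(x)\ge k]\le(C\lambda V/k^p)^k.$$

*Proof.* We first put $K$ in an orthant. Translate so that $\Gamma=\{y\in K:\ell(y)\le1\}$, where $\ell$ is linear, $\ell\ge0$ on $K$, and $0\in K$. By John's theorem, a linear map makes $\Gamma\subset B$, with $\Gamma$ containing a ball of radius $1/(2d)$. Then $\ell=|\ell|\langle e,\cdot\rangle$ with $|e|=1$ and $|\ell|\le d$.

For $y\in K$ we have $y/\max(1,\ell(y))\in\Gamma$. Hence $|y|\le1+d\langle e,y\rangle$, and so $|y+e|\le d\langle e,y+e\rangle$. Thus $K+e$ lies in a circular cone of fixed aperture, and therefore in a simplicial cone which, up to rotation, depends only on $d$. Also $|x+e|\le2$. Undoing the change of volume, we get a volume preserving affine map after which $K\subset\bar O$ and $x_1\cdots x_d\le CV$.

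If $y\in\mathrm{int}[K]_i$ and $i\ge1$, every open half-space with $y$ on its boundary meets $\mathcal P_\lambda\cap\mathrm{int}[K]_{i-1}$. So $h_K(x)\ge k$ implies that there are $y^1,\dots,y^k\in\mathcal P_\lambda$ with $y^i\in\Delta(y^{i-1})$ and $y^0=x$. These points are distinct, since their heights $\zeta$ decrease strictly. By the Mecke formula and $k$ applications of (3.1), the mean number of such chains is
$$m_1\cdots m_k(\lambda x_1\cdots x_d)^k\le(C\lambda V)^k/(k!)^p.$$
Now use $k!\ge(k/e)^k$. ∎

**Lemma 3.2.** *Let $S=-S$ be a convex body with $y+S\subset K$. Then*
$$P\big[y+(2d)^{-1}S\not\subset[K]_k\big]\le C\exp(-c\lambda\mathrm{Vol}(S)/k^p).$$
*In particular, $P[h_K(x)<k]\le C\exp(-c\lambda v(x)/k^p)$ for convex bodies $K$.*

*Proof.* Let $Q$ be a cube containing on average $n\ge C_0k^p$ points. By the Markov property and (2.4), its first $k$ layers contain on average at most $Ckn^{1-1/p}$ points. If $[Q]_k=\emptyset$, they contain all the points of $Q$. Markov's and Chebyshev's inequalities therefore give $P[[Q]_k=\emptyset]\le1/2$ when $C_0$ is large.

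After an affine map, $y=0$ and $[-1,1]^d\subset S\subset[-d,d]^d$, with intensity $\mu\asymp\lambda\mathrm{Vol}(S)$. We may assume that $\mu/k^p$ is large. Divide each of the $2^d$ corner cubes $\prod_i\pm[1/2,1]$ into at least $c\mu/k^p$ cubes $Q$ as above. By independence and monotonicity, $[K]_k$ meets every corner cube, except with probability $C\exp(-c\mu/k^p)$. A convex set meeting all of them contains $[-1/2,1/2]^d$.

For the last assertion take $S=M(x)$ and use (2.3). ∎

**3.2. Stabilization.** Removing the far part of $K$ can be compensated by a small dilation. In this subsection constants may also depend on $a$.

**Proposition 3.1.** *Let $a\ge1$ and let $K$ be closed and convex, with $a^{-1}B\subset K$ and $K\cap\{y_d\le0\}\subset aB$. For $\varepsilon\in(0,1)$ put*
$$L:=\varepsilon^{-d-1},\qquad K':=K\cap\{y_d\le L\},\qquad K^\varepsilon:=(1+\varepsilon)K'.$$
*Then $K'\subset CLB$ and, for $\lambda\ge1$,*
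$$P[h_K(0)>h_{K^\varepsilon}(0)]\le C\varepsilon^{-C}e^{-c/\varepsilon}+\exp(-\lambda^{1/p}).$$

*Proof.* Dilate $K\cap\{y_d\le0\}$ by the factor $1+aL$ about a lowest point. The result contains $K'$, whence $K'\subset CLB$. By Lemma 3.1, there is $m=\lceil C\lambda^{1/p}\rceil$ with $P[h_K(0)\ge m]\le e^{-m}$.

Let $Z:=K\cap\{y_d=L\}$. For $y\in Z$ put $S_y:=\varepsilon\,\mathrm{conv}(a^{-1}B\cup\{\pm y\})$. Since $K^\varepsilon=K'+\varepsilon K'$, we have $y+S_y\subset K^\varepsilon$. Moreover $\mathrm{Vol}(S_y)\ge c\varepsilon^dL=c/\varepsilon$. By Lemma 3.2, $y+c\varepsilon B\subset[K^\varepsilon]_m$ except with probability $Ce^{-c/\varepsilon}$. Covering $Z$ by $(CL/\varepsilon)^d$ such balls gives
$$P[Z\not\subset[K^\varepsilon]_m]\le C\varepsilon^{-C}e^{-c/\varepsilon}.$$

Assume that $Z\subset[K^\varepsilon]_m$. It suffices to show that
$$[K]_i\cap\{y_d<L\}\subset[K^\varepsilon]_i,\qquad0\le i\le m.$$
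This is clear for $i=0$. Suppose it holds for some $i<m$, and put $Y:=\mathcal P_\lambda\cap\mathrm{int}[K]_i$. The points of $Y$ below height $L$ lie in $\mathrm{int}[K^\varepsilon]_i$, hence in $[K^\varepsilon]_{i+1}$. Any point of $\mathrm{conv}\,Y$ below height $L$ is a convex combination of these points and at most one point of $Z$. Since $Z\subset[K^\varepsilon]_{i+1}$, taking closures completes the induction. ∎

## 4. Comparison with the affine normal flow

**4.1. Regular bodies.** Let $Q$ be a convex body with $0\in\mathrm{int}\,Q$, gauge $g$ and radial function $\rho_Q=1/g$. For $A\ge2$, call $Q$ *$A$-regular* if $G:=g^2/2$ is smooth away from $0$ and
$$A^{-1}I\le D^2G\le AI,\qquad\|D^3G\|\le A\quad\text{on }S^{d-1}.$$
For a function $f$ on $S^{d-1}$, let $H(f)(\theta)$ be the restriction to $\theta^\perp$ of the Hessian of its $1$-homogeneous extension. Let $n$ and $\kappa$ be the outer normal and the Gauss curvature at $\rho_Q(\theta)\theta$. The radial speed of the flow is
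$$w_Q(\theta):=\frac{\kappa^{1/(d+1)}}{\langle\theta,n\rangle}=(\det H(g))^{1/(d+1)}=\frac{(\det D^2G)^{1/(d+1)}}{g}.\tag{4.1}$$
The following lemma is proved in the Appendix.

**Lemma 4.1.** *Let $Q$ and $Q'$ be $A$-regular.*

*(a) The functions $\rho_Q$, $w_Q$, $\langle\theta,n\rangle$ and the principal curvatures lie in $[A^{-C},A^C]$, and $\rho_Q,w_Q$ are $A^C$-Lipschitz. Within distance $A^{-C}$ of any of its points, $\partial Q$ is a graph over the tangent plane with $C^3$ norm at most $A^C$.*

*(b) The polar of $Q$ is $A^C$-regular.*

*(c) If the gauges of $Q$ and $Q'$ differ by at most $\chi\le1$ on $S^{d-1}$, then $|w_Q-w_{Q'}|\le A^C\chi^{1/3}$.*

**4.2. One block of layers.** In the rest of this section $\lambda$ is large, and
$$j:=\lceil\lambda^{1/(2p)}\rceil,\qquad\tau:=j/(\alpha\lambda^{1/p}).$$
An event is *very likely* if its complement has probability at most $C\exp(-\lambda^c)$. An intersection of $\lambda^C$ very likely events is very likely.

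**Proposition 4.1.** *There is $\gamma=\gamma(d)>0$ such that, for every $\lambda^\gamma$-regular $Q$, it is very likely that $0\in\mathrm{int}[Q]_j$ and*
$$|\rho_Q-\rho_{[Q]_j}-\tau w_Q|\le\lambda^{-\gamma}\tau w_Q\quad\text{on }S^{d-1}.$$

*Proof.* Put $A:=\lambda^\gamma$, $\varepsilon:=\lambda^{-2\gamma}$ and $L:=\varepsilon^{-d-1}$. Fix $\theta$ and a sign, and put
$$b:=(1\pm\tfrac12\lambda^{-\gamma})\tau w_Q(\theta),\qquad x_\pm:=(\rho_Q(\theta)-b)\theta.$$
Choose a linear map $\Sigma:\mathbb R^{d-1}\to n^\perp$ which pulls back the second fundamental form at $\rho_Q(\theta)\theta$ to $\langle\theta,n\rangle I$. Use the coordinates
$$y\mapsto x_\pm+\sqrt b\,\Sigma y'-b\,y_d\,\theta.$$
The Jacobian is $(b/w_Q(\theta))^p$, so the new intensity $\mu$ satisfies
$$\alpha\mu^{1/p}=(1\pm\tfrac12\lambda^{-\gamma})j.$$
By Lemma 4.1(a), $Q$ becomes a body $\tilde Q$ whose lower boundary is
$$y_d=-1+|y'|^2/2+O(A^C\sqrt b\,|y'|^3),\qquad|y'|\le A^{-C}b^{-1/2}.$$

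We have $b\le A^C\lambda^{-1/(2p)}$. Hence for small $\gamma$ this expansion applies on $|y'|\le4\sqrt L$, with error at most $\varepsilon/2$. Put $\Pi:=\Pi_0-e_d$. Both $\tilde Q$ and $\Pi$ contain $B/2$. It follows that the part of either set below height $4L$ lies in the $(1+\varepsilon)$-dilate of the other. In the notation of Proposition 3.1,
$$\tilde Q^{\varepsilon}\subset(1+\varepsilon)^2\Pi,\qquad\big((1+\varepsilon)^{-2}\Pi\big)^\varepsilon\subset\tilde Q.$$
By that proposition, with $a=4$, it is very likely that $h_{\tilde Q}(0)$ lies between the depths of $0$ in $(1+\varepsilon)^{-2}\Pi$ and in $(1+\varepsilon)^2\Pi$. By scaling and (2.2), both depths are very likely $(1+O(\varepsilon))\alpha\mu^{1/p}$, provided $\gamma$ is small. So it is very likely that $h_Q(x_-)<j\le h_Q(x_+)$.

Apply this to all $\theta$ in a $\lambda^{-2}$-net of $S^{d-1}$. The points $x_+$ then lie in $[Q]_j$, so $A^{-C}B\subset[Q]_j\subset A^CB$ and $\rho_{[Q]_j}$ is $A^C$-Lipschitz. On the net the assertion holds with $\lambda^{-\gamma}/2$ in place of $\lambda^{-\gamma}$. Since $A^C\lambda^{-2}=o(\lambda^{-\gamma}\tau w_Q)$, it extends to the sphere. ∎

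**4.3. Bodies of bounded eccentricity.** To iterate Proposition 4.1 we need regular barriers on both sides of the flow. We obtain them by mollification, following the idea of Krylov [Kr] for concave equations. Mollifying the support function gives one barrier and mollifying the gauge gives the other.

**Proposition 4.2.** *There is $\gamma'=\gamma'(d)>0$ such that, if $\lambda^{-\gamma'}\le\eta\le c$ and $B\subset K\subset\eta^{-1}B$, it is very likely that*
$$h_K(0)=(1+O(\eta))\,\alpha\lambda^{1/p}u_K(0).$$

*Proof.* Put $T_0:=u_K(0)\in[c,\eta^{-2}]$ and $T_1:=(1-\eta)T_0$. For $|y|\le\eta/2$ we have $K+y\subset(1+\eta/2)K$. Comparison and scaling give $u_K(y/(1+\eta/2))\ge T_1$. Thus
$$(\eta/4)B\subset K_t\subset\eta^{-1}B,\qquad0\le t\le T_1.\tag{4.2}$$
A ball of radius $2\sqrt\tau$ survives for time at least $2\tau$. With (4.2), this gives
$$(1-C\sqrt\tau/\eta)K_t\subset K_{t'}\subset K_t,\qquad t\le t'\le\min(t+2\tau,T_1).\tag{4.3}$$

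*(i) The barriers.* Let $s_t$ and $g_t$ be the support function and the gauge of $K_t$. For $t>0$,
$$-\partial_ts_t=(\det H(s_t))^{-1/(d+1)},\qquad\partial_tg_t=g_t^2(\det H(g_t))^{1/(d+1)}.$$
Let $\varphi$ be a smooth probability density on $SO(d)$, supported within $\eta^4$ of the identity, with $C^3$ norm at most $\eta^{-C}$. For $f\in\{s_t,g_t\}$ put
$$\bar f(\theta):=\int f(R\theta)\varphi(R)\,dR+\eta^3.$$
By (4.2), both $f(R\theta)/f(\theta)$, for $R\in\mathrm{supp}\,\varphi$, and $\bar f/f$ are $1+O(\eta^2)$. Also $\|\bar f\|_{C^3}\le\eta^{-C}$, and for $t>0$
$$H(\bar f)(\theta)=\int R^{-1}H(f)(R\theta)R\,\varphi(R)\,dR+\eta^3I.\tag{4.4}$$

Let $Q_t^-$ have support function $\bar s_t$ and let $Q_t^+$ have gauge $\bar g_t$. These bodies lie between $(1-C\eta)K_t$ and $(1+C\eta)K_t$. They are $\eta^{-C}$-regular, by (4.4), (4.1) and Lemma 4.1(b). Write $\rho_t^\pm$ and $w_t^\pm$ for their radial functions and speeds.

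On positive definite matrices of size $d-1$, the function $\det^{-1/(d+1)}$ is convex and decreasing, while $\det^{1/(d+1)}$ is concave and increasing. Jensen's inequality and (4.4) give
$$-\partial_t\bar s_t\ge(\det H(\bar s_t))^{-1/(d+1)},\qquad\partial_t\bar g_t\le(1+C\eta)\,\bar g_t^2(\det H(\bar g_t))^{1/(d+1)}.$$
The first inequality says that the normal speed of $Q_t^-$ is at least $\kappa^{1/(d+1)}$. In radial terms,
$$-\partial_t\rho_t^-\ge w_t^-,\qquad-\partial_t\rho_t^+\le(1+C\eta)w_t^+.\tag{4.5}$$

*(ii) Iteration.* By (4.3) and Lemma 4.1(c), $w_t^\pm$ varies by at most $\eta^{-C}\tau^{1/6}$ over a time interval of length $2\tau$. Choose $\gamma'\le\gamma$ so small that this is at most $\eta w^\pm_t$ and that all $Q_t^\pm$ are $\lambda^\gamma$-regular.

Put $\tau_\pm:=(1\mp C_1\eta)\tau$ with $C_1$ large. Integrating (4.5) and applying Proposition 4.1, we find that for each admissible $t$ it is very likely that
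$$Q^-_{t+\tau_-}\subset[Q_t^-]_j,\qquad[Q_t^+]_j\subset Q^+_{t+\tau_+}.$$
There are at most $\lambda$ time steps. By monotonicity, it is very likely that
$$Q^-_{i\tau_-}\subset[Q_0^-]_{ij},\qquad[Q_0^+]_{ij}\subset Q^+_{i\tau_+},$$
for all $i$ with $i\tau_-\le T_1$ and $i\tau_+\le T_1$ respectively.

*(iii) Conclusion.* The first inclusion gives
$$h_{Q_0^-}(0)\ge j\lfloor T_1/\tau_-\rfloor\ge(1-C\eta)\alpha\lambda^{1/p}T_0.$$
In the second, take $i$ maximal and $t:=i\tau_+$. Then
$$h_{Q_0^+}(0)\le(1+C\eta)\alpha\lambda^{1/p}T_0+h_{Q_t^+}(0).$$
By (2.7),
$$v_{Q_t^+}(0)\le Cv_{K_t}(0)\le C(T_0-t)^p\le C(\eta T_0)^p.$$
So by Lemma 3.1 it is very likely that $h_{Q_t^+}(0)\le C\eta\lambda^{1/p}T_0$.

We have obtained the required lower bound for $(1+C\eta)K$ and the required upper bound for $(1-C\eta)K$. These dilations amount to multiplying the intensity by $1+O(\eta)$. After halving $\gamma'$, the assertion follows. ∎

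## 5. Proof of main results

**5.1. Proof of Theorem 2.1.** For a fixed body $K$ and a fixed interior point $x$, Proposition 4.2 with $\eta=\lambda^{-\gamma'}$ shows, after an affine map, that
$$\lambda^{-1/p}h_K(x)\to\alpha u_K(x)\quad\text{in probability}.$$
Lemma 3.1 then gives $u\le Cv^{1/p}$. With (2.7), this proves the first assertion.

Put $(K,x)$ in normal position (2.5), with intensity $\mu\asymp n$. We may assume that $n$ is large. For any sufficiently small fixed $\varepsilon$, let the intensity tend to infinity in Proposition 3.1. The failure probability is eventually below $1/2$ and the limits are deterministic, so $u_K(0)\le u_{K^\varepsilon}(0)$. Consequently
$$u_{K'}(0)\le u_K(0)\le u_{K^\varepsilon}(0)\le(1+\varepsilon)^2u_{K'}(0).\tag{5.1}$$

Return to intensity $\mu$ and take $\varepsilon:=\mu^{-\gamma'/(2d+2)}$. Both $K'$ and $K^\varepsilon$ lie between $B$ and $\eta^{-1}B$, where $\eta:=c\varepsilon^{d+1}\ge\mu^{-\gamma'}$. Except with probability $C\exp(-\mu^c)$, Proposition 3.1 gives
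$$h_{K'}(0)\le h_K(0)\le h_{K^\varepsilon}(0).$$
By Proposition 4.2 and (5.1), with the same type of exceptional probability, both outer terms equal $(1+O(\varepsilon))\alpha\mu^{1/p}u_K(0)$. Since $u_K(0)\asymp1$ in normal position, the theorem follows. ∎

**5.2. Proof of Theorem 1.2.** Scale so that $\lambda=1$, and put $t:=k/\alpha$. By Theorem 2.1 and (2.3),
$$\Phi(t)=\mathrm{Vol}\{u\le t\}\asymp W(k^p),\qquad\Phi(2t)\le C\Phi(t).$$
By (2.1), $D_K(k)=\int_KP[h_K(x)<k]\,dx$. If $c_1$ is small, Lemma 3.1 gives $P[h_K(x)\ge k]\le e^{-k}$ on $\{v<c_1k^p\}$. Hence $D_K(k)\ge cW(k^p)$. For the upper bound, integrate Lemma 3.2 over dyadic ranges of $v/k^p$ and use (2.3). This proves the first assertion, and the second for bounded $k$.

Let $k$ be large and put $\chi:=C_2k^{-p\delta}$, where $\delta$ is as in Theorem 2.1 and $C_2$ is large. Suppose that $v(x)\ge c_1k^p$ and $|u(x)-t|>\chi t$. Theorem 2.1 then gives
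$$\big|P[h_K(x)<k]-\mathbf 1(u(x)\le t)\big|\le C\exp(-v(x)^\delta).$$
If $v(x)<c_1k^p$ and $c_1$ is small enough, then $u(x)\le t$ and the left side is at most $e^{-k}$. By (2.3), these two regions contribute at most $CW(k^p)/k$ to $|D_K(k)-\Phi(t)|$.

The remaining region has volume at most $\Phi((1+\chi)t)-\Phi((1-\chi)t)$. By Lemma 2.1(c), this is at most $C\chi\Phi(t)$. ∎

**5.3. Proof of Theorem 2.2.** Again let $\lambda=1$, and put $V:=\mathrm{Vol}(K)\asymp k_*^p$. Constants $c,C$ may depend on $\beta$. Write $Q:=[K]_m$. The Markov property gives
$$j\bar N(m,j)=\mathbb E\,D_Q(j),\tag{5.2}$$
where $D_Q:=0$ if $Q$ has empty interior.

By Lemma 2.1(a), $K_{(1+\beta)T/2}$ contains a simplex of volume at least $cV$. Theorem 2.1 shows that all its vertices belong to $Q$, except with probability $C\exp(-k_*^c)$. Thus the event $\mathcal G:=\{\mathrm{Vol}(Q)\ge cV\}$ satisfies
$$V\,P[\mathcal G^c]\le C/k_*.\tag{5.3}$$
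On $\mathcal G$ we have $T(Q)\ge ck_*$ and $D_Q(1)\ge c$. In particular $\mathbb EN_{m+1}\ge c$.

*(a)* Parts (a) and (b) of Lemma 2.1 give
$$2\Phi_Q(t)\le(1+2pt/T(Q))\,\Phi_Q(2t).$$
Apply Theorem 1.2 to $Q$. On $\mathcal G$ we obtain
$$2D_Q(j)\le(1+e_j)D_Q(2j),\qquad e_j:=C(j^{-\delta}+j/k_*).$$
For bounded $j$ this is trivial once $C$ is large. Take expectations. Since $D_Q\le V$, the contribution of $\mathcal G^c$ is absorbed into $e_j$ by (5.3) and $\mathbb ED_Q(2j)\ge c$. By (5.2) and the identity $\bar N(m,j)+\bar N(m+j,j)=2\bar N(m,2j)$,
$$\bar N(m,j)\le(1+e_j)\bar N(m,2j),\qquad\bar N(m+j,j)\ge(1-e_j)\bar N(m,2j).$$
These hold for all $m\le\beta k_*$. Iterate the first with the left end of the block fixed, and the second with the right end fixed. Since $e_j+e_{2j}+\dots+e_J\le C(j^{-\delta}+J/k_*)$, part (a) follows.

*(b)* Let $Q$ be any convex body of sufficiently large volume. Take $x$ with $1<u_Q(x)\le2$, so that $v_Q(x)\asymp1$. Put $(Q,x)$ in normal position; the intensity is then of order one.

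Fix a simplex in $B/2$ with $0$ in its interior, one vertex in $\{y_d<0\}$, and the other vertices in $\{y_d>0\}$. Fix small balls around its vertices. With probability at least $c$, each ball contains a Poisson point and the cap $Q\cap\{y_d\le0\}$ contains exactly one.

On this event $0\in\mathrm{int}[Q]_1$. The point in the cap is a vertex of $[Q]_1$, so $0\notin[Q]_2$. Hence $P[h_Q(x)=1]\ge c$. By (2.1), Lemma 2.1(a,b) and Theorem 1.2,
$$D_Q(2)-D_Q(1)\ge c\big(\Phi_Q(2)-\Phi_Q(1)\big)\ge c\,\Phi_Q(2)\ge c\,D_Q(1).$$
Apply this to $Q=[K]_m$ on $\mathcal G$ and take expectations. By (5.3) and $\mathbb EN_{m+1}\ge c$, the event $\mathcal G^c$ carries at most half of $\mathbb EN_{m+1}$ when $V$ is large. This proves (b). ∎

## 6. Appendix

*Proof of Lemma 2.1.* By (2.6), $f(t):=\mathrm{Vol}(K_t)^{1/p}$ is concave and decreasing, with $f(T)=0$. This gives (a).

Part (b) is trivial for $t>T$. For $t\le T$, concavity gives
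$$\Phi(t)-\Phi(s)\ge pf(t)^{p-1}(f(s)-f(t))\ge pf(t)^{p-1}\frac{t-s}t(f(0)-f(t)).$$
Now use $\Phi(t)\le pf(0)^{p-1}(f(0)-f(t))$ and $(f(t)/f(0))^{p-1}\ge1-\Phi(t)/V$.

For (c), if $2t\le T$, then
$$t\Phi'(t)\le pf(t)^{p-1}(f(t)-f(2t))\le p\big(f(t)^p-f(2t)^p\big)\le p\Phi(2t).$$
If $2t>T$, then $t\Phi'(t)\le CTV^{1-1/p}\le CV=C\Phi(2t)$. ∎

*Proof of Lemma 4.1.* Homogeneity gives $2G(\theta)=D^2G(\theta)(\theta,\theta)$. So $g$ and $|DG|$ lie in $[A^{-C},A^C]$ on the sphere. Part (a) follows from (4.1) and the implicit function theorem applied to $G=1/2$.

The function associated with the polar body is the Legendre transform $G^*$. It satisfies $D^2G^*(DG(y))=(D^2G(y))^{-1}$. This identity and its derivative give (b).

For (c), let $G'$ be associated with $Q'$. Apply the interpolation inequality $\|f\|_{C^2}\le C\|f\|_\infty^{1/3}\|f\|_{C^3}^{2/3}$ to $G-G'$ on the annulus $\{1/2\le|y|\le2\}$, and use (4.1). ∎

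*Proof of Lemma 2.2.* We proceed in three steps.

*(i) The orthant.* Put $u_O(x):=p\,(x_1\cdots x_d/\sqrt d)^{1/p}$. At $x=(b,\dots,b)/\sqrt d$, the level set of $u_O$ has Gauss curvature $b^{-(d-1)}$, and $u_O(x)=(p/d)b^{d/p}$. Hence $|\nabla u_O|=\kappa^{-1/(d+1)}$ on the diagonal. By invariance under unimodular positive diagonal maps, the level sets of $u_O$ solve the flow everywhere. The avoidance principle gives $u_Q\le u_O$ for every convex body $Q\subset\bar O$.

Let $U$ be the supremum of $u_Q$ over convex bodies $Q\subset O$. Positive diagonal maps, which are the translations in the coordinates $\mathcal T$, act transitively on $O$. So $U=\vartheta u_O$ for some $\vartheta\in(0,1]$. We claim that $\vartheta=1$.

Fix $x\in O$ and $\chi>0$, and put $t:=U(x)$. There is a small ellipsoid $E\subset\{U\ge t\}$, tangent to the level set at $x$, with Gauss curvature at most $(1+\chi)\kappa$ there. To find it, prescribe a slightly larger second fundamental form and let the normal semi-axis tend to zero. By compactness, every compact subset of $\mathrm{int}\,E$ lies in $Q_t$ for some $Q\subset O$. Comparison gives $U\ge t+u_E$ on $E$. Taking inner normal derivatives at $x$ yields $\vartheta\ge(1+\chi)^{-1/(d+1)}$, which proves the claim.

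*(ii) Flag regions.* We use a decomposition by flags, as in [BB]. Choose a point in the relative interior of each face of $K$, including $K$ itself. Each flag determines points $q_0,\dots,q_d$, and the simplices they span have disjoint interiors. Use the coordinates $q_0+\sum_ix_i(q_i-q_0)$, with Jacobian $\Lambda$, and put
$$\sigma(x):=\Lambda x_1\cdots x_d,\qquad R_\varepsilon:=\{0<x_1<\varepsilon,\ 0<x_{i+1}<\varepsilon x_i\text{ for }i<d\}.$$
Integration in the variables $\log x_i$ gives, for fixed small $\varepsilon$ and $s\downarrow0$,
$$\mathrm{Vol}\{x\in R_\varepsilon:\sigma(x)\le s\}\sim\frac{s\log^{d-1}(1/s)}{d!\,(d-1)!}.\tag{6.1}$$

Fix $x\in R_\varepsilon$ and divide the $i$-th coordinate by $x_i$, so that $x$ becomes $(1,\dots,1)$. The image of $K$ contains $\{y\in O:\sum y_i\le1/\varepsilon\}$. An affine function exposing the $(i-1)$-dimensional face of the flag vanishes at $q_0,\dots,q_{i-1}$ and is positive at $q_i,\dots,q_d$. So the image of $K$ satisfies inequalities
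$$y_i+\sum_{m>i}a_{im}y_m\ge0,\qquad|a_{im}|\le C_K\varepsilon,\qquad1\le i\le d.$$
It therefore lies in the image of $\bar O$ under a unimodular map within $C_K\varepsilon$ of the identity. By step (i), and since $\mathrm{Vol}\,\Delta(y)=(d^d/d!)\,y_1\cdots y_d$, we obtain uniformly on $R_\varepsilon$
$$u_K(x)=(1+o_\varepsilon(1))\,p\,(\sigma(x)/\sqrt d)^{1/p},\qquad v_K(x)\le(1+o_\varepsilon(1))\frac{d^d}{d!}\sigma(x),\tag{6.2}$$
where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$.

*(iii) Conclusion.* Schütt [Sc] proves that
$$W(s)\sim\frac{\mathrm{flag}(K)}{d!\,d^{d-1}}\,s\log^{d-1}(1/s),\qquad s\downarrow0.$$
By (6.1) and (6.2), the flag regions already account for a fraction $1-o_\varepsilon(1)$ of this volume. Since $\{u\le t\}\subset\{v\le Ct^p\}$ by (2.7), the part of $\{u\le t\}$ outside them has volume at most $o_\varepsilon(1)\,t^p\log^{d-1}(1/t)$ for small $t$. Inside them, apply (6.1) with $s=(1+o_\varepsilon(1))\sqrt d\,(t/p)^p$. Letting $t\to0$ and then $\varepsilon\to0$ gives the formula for $\Phi$.

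Finally, with $f$ as in the proof of Lemma 2.1, $f(0)-f(t)$ is convex and regularly varying of index $p$ at $0$. The monotone density theorem [BGT, Section 1.7.3] gives $-tf'(t)\sim p(f(0)-f(t))$. This is equivalent to $t\Phi'(t)\sim p\Phi(t)$. ∎

## References

[An] B. Andrews, Contraction of convex hypersurfaces by their affine normal, *J. Differential Geom.* 43 (1996), 207–230.

[BB] I. Bárány and C. Buchta, Random polytopes in a convex polytope, independence of shape, and concentration of vertices, *Math. Ann.* 297 (1993), 467–497.

[BL] I. Bárány and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, *Mathematika* 35 (1988), 274–291.

[Ba] Yu. Baryshnikov, Supporting-points processes and some of their applications, *Probab. Theory Related Fields* 117 (2000), 163–182.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

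[CS] J. Calder and C. K. Smart, The limit shape of convex hull peeling, *Duke Math. J.* 169 (2020), 2079–2124.

[CQ1] P. Calka and G. Quilan, Limit theory for the first layers of the random convex hull peeling in the unit ball, arXiv:2206.09631.

[CQ2] P. Calka and G. Quilan, Limit theory for the first layers of the random convex hull peeling in a simple polytope, arXiv:2410.05868.

[CY] P. Calka and J. E. Yukich, Variance asymptotics and scaling limits for random polytopes, *Adv. Math.* 304 (2017), 1–55.

[Da] K. Dalal, Counting the onion, *Random Structures Algorithms* 24 (2004), 155–165.

[GLP] Z. Guo, Y. Li and S. Pei, Expected size of random Tukey layers and convex layers, arXiv:2008.02258.

[HNM] M. He, C. P. Nguyen and N. Zeh, Maximal and convex layers of random point sets, *LATIN 2018*, Springer, 2018.

[Kr] N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, *Probab. Theory Related Fields* 117 (2000), 1–16.

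[Sc] C. Schütt, The convex floating body and polyhedral approximation, *Israel J. Math.* 73 (1991), 65–77.

*Correction to the attribution in Section 1: the paper cited as [HNM] is by He, Nguyen and Zeh, as listed above.*
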